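# Schwarzschild tails beyond all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complete late-time series of a Regge–Wheeler or Zerilli multipole with compactly supported data, at null infinity and at finite radius. We prove that truncating the series at an order proportional to time reproduces the signal with an exponentially small error. The series nevertheless diverges faster than factorially, at an exact rate that does not depend on the data, the parity or the observer. Its coefficients at null infinity determine the entire waveform, and the excited quasinormal modes are poles of its Borel transform.

## I. INTRODUCTION

A gravitational perturbation of a Schwarzschild black hole rings and then leaves a power-law tail [1–3]. Zenginoğlu [4] evolved the Regge–Wheeler–Zerilli (RWZ) equations on compactified hyperboloidal slices. For $l=2$ he confirmed numerically the tail exponents $-(l+2)$ at null infinity and $-(2l+3)$ at finite radius.

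Decay bounds for every multipole were proved in [5], and sharp leading terms in [6–8], with [8] covering spin two. The first logarithmic correction at null infinity was proved for scalar waves in [9]. Low frequency calculations give further orders for gravitational perturbations, at finite radius [10], at null infinity [11] and in Kerr spacetime [12]. Complete low energy expansions are known for related Schrödinger operators [13]. For the master function $Z$ the outcome is a series

$$Z(\tau)\sim\sum_n T_n(\tau),\qquad T_n(\tau)=\tau^{-n-1}P_n(\ln\tau),\tag{1}$$

with polynomials $P_n$.

These results concern a fixed order, so their errors are powers of time. They do not say whether (1) converges, how accurately it can represent the signal, or whether it contains information about the ringing. The questions matter because subleading tail terms can be as large as quasinormal overtones [11]. To our knowledge they have remained open.

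In this paper we answer them for every $l\ge2$ and both parities. Keeping about $\delta\tau$ terms of (1), for small $\delta$, leaves an error $O(e^{-\delta\tau})$ (Theorem 1). Unless the signal at null infinity vanishes, the series diverges for almost every $\tau$, and we find the exact growth of its terms (Theorem 2). For the quadrupole of a black hole of mass $m$,

$$\limsup_{n\to\infty}\frac{|T_n(\tau)|^{1/n}}{n}\sqrt{\frac{\ln\ln n}{\ln n}}=\frac{2m}{e\tau}\sqrt{\frac{107}{210}} .$$

Finally, a linear summation of the series at null infinity returns the whole waveform, ringing included (Theorem 3).

Our starting point is the renormalized angular momentum of Mano, Suzuki and Takasugi [14], viewed as a monodromy exponent as in [15]. We derive the consequences that we need directly. We also treat the logarithm of the frequency as an independent variable. This device was recently used for post-Minkowskian and post-Newtonian series [16, 17], and [16] relates high-order coefficients of a scattering amplitude to the fundamental quasinormal mode. The main new step is to locate the poles in frequency when the logarithm is large, and to convert their position into sharp bounds in the time domain.

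## II. THE RWZ EQUATIONS IN THE FREQUENCY DOMAIN

This section fixes the setting and controls the Laplace transform away from zero frequency. We set $2m=1$. Constants $C$ may change from line to line.

### A. Equations and observers

Let $F=1-1/r$, $x=r+\ln(r-1)$, $\Lambda=l(l+1)$ and $\lambda=\Lambda-2$, with $l\ge2$. The RWZ equations are

$$Z_{tt}-Z_{xx}+VZ=0,\qquad V^{(o)}=F\Big(\frac{\Lambda}{r^2}-\frac3{r^3}\Big).\tag{2}$$

The odd and even potentials can be written as [18]

$$V^{(o),(e)}=q^2\mp q_x-\kappa^2,\qquad q=\kappa+\frac{3F}{r(\lambda r+3)},\qquad \kappa=\frac{\lambda\Lambda}{6}.\tag{3}$$

Throughout, the data $(Z,Z_t)|_{t=0}=(Z_0,Z_1)$ are smooth and compactly supported in $x$. By finite speed of propagation, this includes hyperboloidal data with compact support in the exterior.

For an observer at fixed $r>1$ we write $Z(\tau)=Z(\tau,x)$. At null infinity we write $Z(\tau)=\lim_{x\to\infty}Z(\tau+x,x)$. Passing to another stationary foliation only translates the solution in time for each observer, so our results hold in any such foliation.

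### B. Jost solutions

Consider the radial equation

$$\psi_{xx}=(V+s^2)\psi,\tag{4}$$

first for odd parity, and put $[f,g]=f_xg-fg_x$. The horizon solution is $\psi_H=e^{sx}g_H$, where

$$g_H(x)=1+\int_{-\infty}^x\frac{1-e^{-2s(x-y)}}{2s}\,V(y)g_H(y)\,dy .\tag{5}$$

Since $V=O(e^x)$, it is holomorphic for $\operatorname{Re}s>-1/2$. The Frobenius series at $r=1$ continues it to all $s$, with poles only where $2s$ is a negative integer.

In the variable $z=sr$, the function $\varphi=F^{1/2}\psi$ satisfies

$$\varphi_{zz}=\Big[1+\frac\Lambda{z^2}+s\Big(\frac2z+\frac{\Lambda-4}{z^3}\Big)+O(s^2)\Big]\varphi .\tag{6}$$

The coefficient is rational, with poles only at $z=0$ and $z=s$. Let $U(s,z)$ be the solution of (4) with $U\sim e^{-z}z^{-s}$ as $z\to\infty$ in $|\arg z|\le\pi$ [19, Ch. 7]. Its Volterra series along large real $z$ converges locally uniformly in $s\in\mathbb C$, so $U$ is holomorphic in $s$. It continues in $z$ to the universal cover of $|z|>|s|$. The outgoing solution $\psi_\infty\sim e^{-sx}$ is therefore

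$$\psi_\infty=s^s\,U_s,\qquad U_s(r):=U(s,sr),\tag{7}$$

and it is holomorphic on the Riemann surface of $\ln s$. We set $W=[\psi_H,\psi_\infty]$.

For large frequencies we rotate the integration contour, as in [20]. In a half-plane $\operatorname{Re}x\ge x_1$ the potential is holomorphic and $O(|x|^{-2})$. For $\pm\operatorname{Im}s>0$, solve

$$g_\infty(x)=1+\int_x^{x\mp i\infty}\frac{1-e^{-2s(y-x)}}{2s}\,V(y)g_\infty(y)\,dy .$$

The kernel is bounded by $1/|s|$, so $g_\infty=1+O(|sx|^{-1})$ and $\partial_xg_\infty=O(x^{-1})$ for real $x\ge x_1$ and $|s|\ge1/4$. Hence $\psi_\infty=e^{-sx}g_\infty$ for $\operatorname{Re}s>0$, and by continuation for $|\arg s|<\pi$. Together with (5) and Gronwall's inequality this gives

$$W=2s+O(1),\qquad \psi_H,\psi_\infty=O(1),\qquad \partial_x\psi_H,\partial_x\psi_\infty=O(s)\tag{8}$$

for $|\operatorname{Re}s|\le1/4$ and $|\operatorname{Im}s|\ge1$, locally uniformly in $x$.

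There are no zeros of $W$ with $\operatorname{Re}s>0$, because $V>0$. There are none with $s\in i\mathbb R\setminus\{0\}$, because flux conservation gives $|W|\ge2|s|$.

By (3), the even parity Jost solutions are

$$\frac{(\partial_x+q)\psi_H}{\kappa+s},\qquad\frac{(\partial_x+q)\psi_\infty}{\kappa-s}.\tag{9}$$

The operator $\partial_x+q$ multiplies Wronskians by $\kappa^2-s^2$, so both parities have the same $W$. Since $\kappa\ge4$, the bounds (8) carry over.

### C. The transformed signal

Let $\vartheta(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Then $\vartheta Z$ solves (2) with a smooth compactly supported source $f$. Its Laplace transform $\hat f$ is entire and decays rapidly in vertical strips. For $\tau\ge1$,

$$Z(\tau)=\frac1{2\pi i}\int_{\operatorname{Re}s=1/4}e^{s\tau}\hat Z(s)\,ds .\tag{10}$$

At finite radius,

$$\hat Z=\frac1W\int\psi_H(\min(x,y))\,\psi_\infty(\max(x,y))\,\hat f(s,y)\,dy .\tag{11}$$

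Letting $x\to\infty$ at fixed $t-x$, we find that at null infinity (10) holds for all $\tau$, with

$$\hat Z=\frac{D}{W},\qquad D(s):=\int\psi_H\hat f\,dx=\int\psi_H\,(sZ_0+Z_1)\,dx .\tag{12}$$

The last equality is an integration by parts. The signal at null infinity vanishes identically if and only if $D\equiv0$.

## III. MONODROMY AND THE LOW FREQUENCY STRUCTURE

We obtain a closed form for $\hat Z$ near $s=0$ in three steps. We diagonalize the monodromy, expand the two Jost solutions in its eigenvectors, and assemble the result. The first two steps use odd parity.

### A. Floquet solutions

At $s=0$, equation (4) has the solutions

$$\psi_0=r^3\,{}_2F_1(2-l,l+3;1;1-r),\qquad \chi=r^{-l}\big(1+O(1/r)\big).$$

The first is $\psi_H|_{s=0}$. It is a polynomial with $\psi_0(1)=1$ and leading term $c_lr^{l+1}$, where $c_l=\binom{2l}{l-2}$. The second is holomorphic in $|r|>1$. Their Wronskian is $w_0=[\psi_0,\chi]=(2l+1)c_l$.

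Both $\psi_0/c_l$ and $\chi$ have the form $r^p(1+\alpha_p/r+\beta_p/r^2+\dots)$, with $p=l+1$ and $p=-l$ respectively, and

$$\alpha_p=-\frac{(p-1)^2-4}{2(p-1)},\qquad\beta_p=-\alpha_p\frac{(p-2)^2-4}{2(2p-3)} .$$

Hence

$$\frac{\psi_0\chi}{c_l}=r+\Big(\frac12+\frac2\Lambda\Big)+\frac{3\Lambda^2+6\Lambda+36}{2\Lambda(4\Lambda-3)}\,\frac1r+\dots$$

Integrating over a circle $|r|=r_1>1$ gives

$$\frac1{2\pi i}\oint\frac{\psi_0\chi}{F}\,dr=\nu w_0,\qquad \nu:=\frac{15\Lambda^2+13\Lambda+24}{2\Lambda(2l+1)(4\Lambda-3)}>0 .\tag{13}$$

For $l=2$, $\nu=107/210$. The corresponding integrals of $\psi_0^2$ and $\chi^2$ are $1$ and $0$.

Let $\mathcal M(s)$ continue solutions of (4) once around this circle. As a matrix acting on Cauchy data at $r_1$, it is entire in $s^2$, has determinant one and equals the identity at $s=0$. Thus $\mathcal M=\exp(2\pi i s^2K)$ near $s=0$, with $K$ holomorphic in $s^2$ and traceless.

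If $g$ is a static solution and $\psi$ solves (4), then $\partial_x[\psi,g]=s^2\psi g$. Integration around the circle shows that, for static $f$ and $g$,

$$[K(0)f,g]=\frac1{2\pi i}\oint\frac{fg}{F}\,dr .$$

Therefore $K(0)\psi_0=\nu\psi_0-\chi/w_0$ and $K(0)\chi=-\nu\chi$.

The eigenvalues $\pm\nu$ are distinct. So there are solutions $\phi_\pm$ and an even function $\mu$, all holomorphic near $s=0$, with

$$\mathcal M\phi_\pm=e^{\pm2\pi i\mu}\phi_\pm,\qquad\mu=\nu s^2+O(s^4),\qquad[\phi_+,\phi_-]=w_0 .$$

At $s=0$ we have $\phi_+=\psi_0-\chi/(2\nu w_0)$ and $\phi_-=\chi$. The exponent $l+\mu$ is the renormalized angular momentum of [14].

### B. Expansion of the Jost solutions

Write $\psi_H=h_+\phi_++h_-\phi_-$. The coefficients are holomorphic, and

$$h_+(0)=1,\qquad h_-(0)=\frac1{2\nu w_0}.\tag{14}$$

Write also $U_s=u_+\phi_++u_-\phi_-$. By (7), $U_{se^{2\pi i}}=\mathcal MU_s$, so $s^{\mp\mu}u_\pm$ is single-valued near $s=0$.

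The system for $(\psi,z\psi_z)$ in the variable $\ln z$ has bounded coefficients on $|s|r_1\le|z|\le1$. Gronwall's inequality from $z=1$ to $z=sr_1$ gives $u_\pm=O(|s|^{-C})$ for $|\arg s|\le\pi$. Hence $s^{\mp\mu}u_\pm$ is meromorphic at $0$. Two limits determine the orders.

*The limit of $u_-$.* Let

$$Y(z)=U(0,z)=e^{-z}\sum_{j=0}^l\frac{(l+j)!}{j!\,(l-j)!\,(2z)^j}.$$

For $s>0$ and large $x$, the ratio $\omega=\psi_\infty/Y(sx)$ solves

$$\omega(x)=1+\int_x^\infty\Big(\int_x^y\frac{Y(sy)^2}{Y(sy')^2}\,dy'\Big)\Big(V-\frac\Lambda{y^2}\Big)\omega(y)\,dy .$$

The inner integral is at most $y$, because $Y$ is positive and decreasing. Also $V-\Lambda/y^2=O(y^{-3}\ln y)$. By dominated convergence in the Volterra series, $s^l\psi_\infty$ tends as $s\downarrow0$ to the static solution asymptotic to $(2l-1)!!\,x^{-l}$. This is $(2l-1)!!\,\chi$, so

$$s^lu_-\to(2l-1)!!\,.\tag{15}$$

*The limit of $u_+u_-$.* On the one hand,

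$$[\mathcal MU_s,U_s]=2iw_0\sin(2\pi\mu)\,u_+u_- .$$

On the other hand, this bracket is $s$ times the $z$-Wronskian of the corresponding solutions of (6). Since $Y$ is single-valued, the perturbation argument of Sec. III A, applied on $|z|=1$, gives

$$[\mathcal MU_s,U_s]=s^2\oint Y^2\Big(\frac2z+\frac{\Lambda-4}{z^3}\Big)dz+O(s^3).$$

The solution $Y(z)-(-1)^lY(-z)$ has no $z^{-l}$ term, so it is $O(z^{l+1})$. Squaring it shows that the even part of $Y^2$ equals $(-1)^lY(z)Y(-z)+O(z^{2l+2})$. Moreover $Y(z)Y(-z)$ is a polynomial in $z^{-2}$ with constant term $1$. The integral is thus $4\pi i(-1)^l$, and

$$u_+u_-\to\frac{(-1)^l}{\nu w_0}.\tag{16}$$

### C. Closed form of the transform

We have $W=s^sw_0(h_+u_--h_-u_+)$. By (14)–(16),

$$W=A(s)\,s^{s-l-\mu}\big(1-b(s)s^{2l+2\mu}\big),\tag{17}$$

where $A$ and $b$ are holomorphic near $0$ and

$$A(0)=A_0:=(2l+1)!!\,c_l,\qquad b(0)=\frac{(-1)^l}{2\nu^2A_0^2}\ne0 .$$

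The same expansions give

$$\frac{\psi_\infty}{W}=\frac{\phi_-}{w_0h_+}+\frac{b\,s^{2l+2\mu}}{w_0h_+h_-\,(1-b\,s^{2l+2\mu})}\,\psi_H .$$

Insert these formulas in (11) and (12). For every observer, $\hat Z(s)=E(s)+\Phi(s,\ln s)$, with $E$ holomorphic near $0$ and

$$\Phi(s,L)=\frac{J(s)\,e^{\epsilon(s)L}}{1-b(s)\,s^{2l}e^{2\mu(s)L}} .\tag{18}$$

The holomorphic functions $\epsilon$ and $J$ are as follows.

- At null infinity, $E=0$, $\epsilon=\mu-s$ and $J=s^lD/A$.
- At finite radius, $\epsilon=2\mu$ and $J=s^{2l}\,b\,D\,\psi_H(s,r)/(w_0h_+h_-)$.

For even parity, (9) shows that the same formulas hold with the even parity $\psi_H$ and $D$, and with an extra factor $(\kappa+s)/(\kappa-s)$ in $J$ at finite radius. Since $\psi_H>0$ for $s>0$, we have $J\not\equiv0$ whenever $D\not\equiv0$.

## IV. LATE-TIME TAILS

### A. The tail series and its Borel transform

The function $\Phi$ is holomorphic in $(s,sL)$ on a polydisc about the origin that depends only on $l$. Hence $\Phi=\sum_nQ_n(L)s^n$, with polynomials $Q_n$ of degree at most $n$. Define

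$$\mathcal B(\sigma,L)=\frac{\Phi(-\sigma,L-i\pi)-\Phi(-\sigma,L+i\pi)}{2\pi i}=\sum_nB_n(L)\,\sigma^n .$$

Cauchy's estimates give

$$|B_n(L)|\le C\,C_1^n(1+|L|)^n,\tag{19}$$

where $C_1\ge1$ depends only on $l$. The terms of (1) are

$$T_n(\tau)=\int_0^\infty e^{-\sigma\tau}\sigma^nB_n(\ln\sigma)\,d\sigma,\qquad P_n(y)=\int_0^\infty e^{-\xi}\xi^nB_n(\ln\xi-y)\,d\xi .\tag{20}$$

Hankel's formula for $1/\Gamma$ inverts this relation:

$$B_n(L)=\frac1{2\pi i}\int_{\mathcal H}e^{\xi}\xi^{-n-1}P_n(\ln\xi-L)\,d\xi .\tag{21}$$

Here $\mathcal H$ encircles the negative axis. To verify (21), replace $B_n(L)$ by $e^{\beta L}$ and differentiate in $\beta$. Thus $B(\sigma):=\mathcal B(\sigma,\ln\sigma)$ is the Borel transform of (1), that is, its termwise inverse Laplace transform.

### B. Exponential accuracy

Let $S_N=\sum_{n<N}T_n$.

**Theorem 1.** *There are $\delta,C_l>0$, depending only on $l$, with the following property. For either parity, any data and any observer there is a constant $C$ such that*

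$$|Z(\tau)-S_N(\tau)|\le C\Big(C_l\,\frac N\tau\ln\frac\tau N\Big)^N\qquad\text{for }1\le N\le\delta\tau .\tag{22}$$

*In particular, $Z(\tau)-S_{\lfloor\delta\tau\rfloor}(\tau)=O(e^{-\delta\tau})$.*

For fixed $N$, (22) shows that (20) is the unique asymptotic expansion of $Z$ of the form (1).

*Proof.* By (17), $W$ has no small zeros with $|\arg s|\le\pi$. By Sec. II B and compactness, it has none in $\{\operatorname{Re}s\ge-\gamma,\ |\arg s|\le\pi\}$ if $\gamma>0$ is small. Move the contour in (10) to $\operatorname{Re}s=-\gamma$, around the cut $[-\gamma,0]$. This is allowed by (8), the decay of $\hat f$, and the boundedness of $\hat Z$ near $0$. We obtain

$$Z(\tau)=\int_0^\gamma e^{-\sigma\tau}B(\sigma)\,d\sigma+O(e^{-\gamma\tau}).$$

Put $\rho(\sigma)=C_1\sigma(1+|\ln\sigma|)$, and choose $\gamma$ so small that $\rho(\gamma)\le1/2$. By (19) and (20),

$$|Z-S_N|\le C\int_0^\gamma e^{-\sigma\tau}\rho^N\,d\sigma+C\sum_{n<N}\int_\gamma^\infty e^{-\sigma\tau}\rho^n\,d\sigma+Ce^{-\gamma\tau}.$$

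The function $\rho$ increases and $\rho/\sigma^2$ decreases. Hence $\rho(\sigma)\le\rho(\sigma_0)e^{2\sigma/\sigma_0}$ for all $\sigma,\sigma_0>0$.

Let $4N\le\gamma\tau$. In the first integral take $\sigma_0=4N/\tau$, which gives $\rho^N\le\rho(4N/\tau)^Ne^{\sigma\tau/2}$. In the others take $\sigma_0=\gamma$, which gives $\rho^n\le2^{-n}e^{\sigma\tau/2}$. Therefore

$$|Z-S_N|\le C\rho(4N/\tau)^N+Ce^{-\gamma\tau/2}.$$

Set $C_l=4C_1$. Choose $\delta\le\gamma/4$ with $\delta\ln(1/\delta)\le\min\{\gamma/2,\,1/(eC_l)\}$. For $N\le\delta\tau$ we then have $e^{-\gamma\tau/2}\le(N/\tau)^N$, which proves (22). The base in (22) is at most $1/e$, which proves the last claim. ∎

The lowest orders of (18) reproduce the known amplitudes [2] and the first logarithm at null infinity [11, 12]. At finite radius,

$$Z=(-1)^{l+1}\frac{2(2l+2)!}{A_0^2}\,D(0)\,\psi_H(0,r)\,\tau^{-2l-3}+O(\tau^{-2l-4}).$$

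At null infinity,

$$Z=(-1)^{l+1}\frac{(l+1)!}{A_0}\,D(0)\,\tau^{-l-2}\Big[1-(l+2)\frac{\ln\tau}{\tau}\Big]+O(\tau^{-l-3}).$$

The exponents are those measured in [4]. Replacing $Z$ by $Z_t$ replaces $D$ by $sD$, so the series may be differentiated termwise. In particular, our results apply to $\psi_4\propto Z_{\tau\tau}$ at null infinity.

### C. The exact rate of divergence

**Theorem 2.** *Suppose that the signal at null infinity is not identically zero. For either parity and any observer, the following hold.*

*(a) For almost every $\tau>0$, with $\nu$ given by (13) and the mass restored,*

$$\limsup_{n\to\infty}\frac{|T_n(\tau)|^{1/n}}{n}\sqrt{\frac{\ln\ln n}{\ln n}}=\frac{2m}{e\tau}\sqrt{\frac{2\nu}{l}} .$$

*The upper bound holds for every $\tau>0$.*

*(b) For almost every $\delta>0$ there is $c>0$ such that $Z(\tau)-S_{\lfloor\delta\tau\rfloor}(\tau)$ is not $O(e^{-c\tau})$.*

Part (b) shows that truncation at a proportional order cannot, in general, give more than exponential accuracy.

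The cause of the divergence is that the poles of (18) approach $s=0$ as $L$ grows. Their distance from the origin is asymptotically

$$R(a)=\Big(\frac{l\ln a}{2\nu a}\Big)^{1/2},\qquad a=|L| .$$

**Lemma.** *Let $J\not\equiv0$ and $0<\eta<1$. For all sufficiently large $a$, with $R=R(a)$:*

*(i) $|B_n(L)|\le e^a[(1-\eta)R]^{-n}$ for all $n$ and all complex $L$ with $|L|\le a$.*

*(ii) $\mathcal B(\sigma,a)=G(\sigma)/\Delta(\sigma)$, where $G$ and $\Delta$ are holomorphic and bounded by $e^a$ on $|\sigma|\le2R$. There is a point $\sigma_*$ with*

$$|\sigma_*|\le(1+\eta)R,\qquad\Delta(\sigma_*)=0,\qquad|G(\sigma_*)|\ge e^{-a}.$$

*Proof.* For $|s|\le2R$ and $|L|\le a+\pi$, the exponents in (18) are $O(Ra)=o(a)$. If moreover $|s|\le(1-\eta)R$, then $|2\mu L|\le(1-\eta)\,l\ln a$ for large $a$, and

$$|b\,s^{2l}e^{2\mu L}|\le C(\ln a/a)^l\,a^{(1-\eta)l}\to0 .$$

Cauchy's estimate gives (i).

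For (ii), put

$$\Delta_\pm=1-b(-\sigma)\,\sigma^{2l}e^{2\mu(\sigma)(a\pm i\pi)},\qquad\Delta=\Delta_+\Delta_-,\qquad G=\Delta\mathcal B .$$

The functions $G$ and $\Delta$ are holomorphic and at most $e^{o(a)}$. With $\sigma=R\zeta$,

$$\frac{\ln b(-\sigma)+2l\ln\sigma+2\mu(\sigma)(a+i\pi)}{l\ln a}\to\zeta^2-1$$

uniformly on $|\zeta-1|\le1/2$. By Hurwitz's theorem, $\Delta_+$ has a zero $\sigma_*=(1+o(1))R$. At this zero $\Delta_-=1-e^{-4\pi i\mu}$, so

$$2\pi|G(\sigma_*)|=\big|J(-\sigma_*)\,e^{\epsilon(-\sigma_*)(a+i\pi)}\,(1-e^{-4\pi i\mu(\sigma_*)})\big| .$$

Both $J$ and $\mu$ vanish to finite order at $0$. The right side is therefore at least $e^{-o(a)}$. ∎

We use two standard tools. First, a polynomial of degree at most $n$ that is bounded by $M$ on a disc of radius $a$ is bounded by $M(d/a)^n$ at distance $d\ge a$ from the centre.

Second, let $v_n$ be subharmonic on $\mathbb C$, with $-\infty$ allowed, and locally uniformly bounded above. Put $v=\limsup v_n$.

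- The upper semicontinuous regularization $v^*\ge v$ is subharmonic or identically $-\infty$, and $v=v^*$ outside a polar set [21, Sec. 3.4].
- If $v\le c$ everywhere and $c'>c$, then $v_n\le c'$ on any given compact set for large $n$ (Hartogs' lemma [22, Sec. 1.6]).
- Polar sets meet the real line in measure zero. A subharmonic function other than $-\infty$ equals $-\infty$ only on a polar set, and it is constant if it is bounded above on $\mathbb C$ [21].

*Proof of Theorem 2.* We first compare the sizes of $P_n$ and $B_n$. Let $a\ge|\ln n-y|$ be large. In (20) we have $|\ln\xi-y|\le a+|\ln(\xi/n)|$, and

$$\big(1+|\ln(\xi/n)|/a\big)^n\le(\xi/n)^{n/a}+(\xi/n)^{-n/a}.$$

Part (i) of the lemma and the polynomial bound give

$$|P_n(y)|\le\frac{e^a}{[(1-\eta)R(a)]^n}\sum_\pm n^{\mp n/a}\,\Gamma(n\pm n/a+1).\tag{23}$$

Conversely, take $\mathcal H$ in (21) to be the circle $|\xi|=n$ together with the two sides of $(-\infty,-n]$. On these rays the polynomial bound costs at most a factor $(|\xi|/n)^n$. Hence

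$$|B_n(L)|\le2\,(e/n)^n\max_{|y-\ln n+L|\le4}|P_n(y)| .\tag{24}$$

*(a)* Put

$$\Theta_n=\frac{n}{eR(\ln n)},\qquad v_n=\frac1n\ln|P_n|-\ln\Theta_n .$$

For $y$ in a compact set, use (23) with $a=\ln n+C$. By Stirling's formula the sum in (23) is $(n/e)^ne^{o(n)}$. Thus the $v_n$ are locally uniformly bounded above. Since $\eta$ is arbitrary, $v=\limsup v_n\le0$. This is the upper bound.

It follows that $v^*$ is constant, and $v$ equals that constant at almost every real $y$. We must show that the constant is zero.

Suppose that it is negative. By Hartogs' lemma there is $\theta_0<1$ with $|P_n(y)|\le(\theta_0\Theta_n)^n$ for $|y|\le5$ and large $n$. Fix $\theta$ with $\max(\theta_0,1/2)<\theta<1$. Let $k$ be a large integer, $a=\ln k$ and $R=R(a)$. For $k\le n<2k$ the ratio $R(\ln n)/R$ tends to $1$ uniformly, so (24) gives

$$|B_n(a)|\le(\theta/R)^n\qquad(k\le n<2k).\tag{25}$$

The holomorphic function

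$$G_k(\sigma)=G(\sigma)-\Delta(\sigma)\sum_{n<2k}B_n(a)\sigma^n$$

vanishes to order $2k$ at the origin, and $G_k(\sigma_*)=G(\sigma_*)$. Use part (i) of the lemma for $n<k$ and (25) for $n\ge k$. On $|\sigma|=2R$ this gives

$$|G_k|\le3k^3\Big[\Big(\frac2{1-\eta}\Big)^k+(2\theta)^{2k}\Big].$$

The Schwarz lemma and part (ii) now imply

$$\frac1k\le|G_k(\sigma_*)|\le3k^3\Big[\Big(\frac{(1+\eta)^2}{2(1-\eta)}\Big)^k+\big((1+\eta)\theta\big)^{2k}\Big].$$

For small $\eta$ the right side decays exponentially in $k$, a contradiction. Hence $\limsup|T_n(\tau)|^{1/n}/\Theta_n=1/\tau$ for almost every $\tau$, which is (a).

*(b)* Put

$$\tilde v_n(y)=\frac1n\ln|P_n(y+\ln(n+1))|-\ln n .$$

By (23) with fixed $a$, these functions are locally uniformly bounded above. The truncation error jumps by $-T_n(\tau)$ at $\tau=(n+1)/\delta$. If it is $O(e^{-c\tau})$ for every $c$, then $\tilde v_n(-\ln\delta)\to-\infty$.

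Suppose that this happens for a set of $\delta$ of positive measure. Then $\limsup\tilde v_n\equiv-\infty$, and $\tilde v_n\to-\infty$ locally uniformly by Hartogs' lemma. By (24), $|B_n(L)|^{1/n}\to0$ for every $L$. So $\mathcal B(\cdot,L)$ is entire, which contradicts part (ii) of the lemma. ∎

### D. Summation and quasinormal modes

**Theorem 3.**

*(a) The polynomials $P_n$ at null infinity determine the signal there for all $\tau\in\mathbb R$. They do so through a linear procedure that depends on neither $l$ nor the parity. Given $l$, the parity and the radius, the polynomials at any one finite radius also determine the signal at null infinity.*

*(b) For any observer, $B(\sigma)$ continues meromorphically to the Riemann surface of $\ln\sigma$. Let $s_*$ be a quasinormal frequency, that is, a zero of $W$, with $0<\arg s_*<\pi$. Then*

$$2\pi i\,B(\sigma)+\hat Z(\sigma e^{i\pi})$$

*is holomorphic at $\sigma_*=s_*e^{-i\pi}$. In particular, if $s_*$ is simple and contributes $a_*e^{s_*\tau}$ to the ringing, with $a_*=\operatorname{Res}_{s_*}\hat Z$, then $a_*=2\pi i\operatorname{Res}_{\sigma_*}B$.*

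*Proof.* *(a)* The $P_n$ give the $B_n$ by (21). The definition of $\mathcal B$ reads $B_n=(-1)^{n+1}\pi^{-1}\sin(\pi\partial_L)Q_n$. Hence

$$Q_n'=(-1)^{n+1}\frac{\pi\partial_L}{\sin\pi\partial_L}B_n ,$$

which is a finite sum. So the tail determines $\partial_L\Phi$.

It remains to find the constants $Q_n(0)$. At null infinity, (18) shows that $\Psi=e^{sL}\Phi$ is a power series in $s$ and $s^2L$. Thus $s^{-j}\partial_L^j\Psi$ is of order $s^j$. Since $e^{sL}\partial_L\Phi=(\partial_L-s)\Psi$, a telescoping sum gives

$$\Phi=-e^{-sL}\sum_{j\ge0}s^{-j-1}\partial_L^j\big(e^{sL}\partial_L\Phi\big).\tag{26}$$

Each order in $s$ involves finitely many terms. The series $\Phi(s,\ln s)$ converges to $\hat Z(s)$ for small $s>0$. It continues uniquely to $\operatorname{Re}s>0$, and (10) returns the signal.

At finite radius,

$$\partial_L\Phi(s,0)=\frac{2\mu J}{(1-bs^{2l})^2}.$$

This determines $J$, hence $D$, and hence (12).

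*(b)* For small $\sigma>0$,

$$2\pi iB(\sigma)=\hat Z(\sigma e^{-i\pi})-\hat Z(\sigma e^{i\pi}).$$

By Sec. II the right side is meromorphic on the whole Riemann surface. It suffices to show that $W(s_*e^{-2\pi i})\ne0$, and for this we may take odd parity.

Suppose the contrary. Then $U_{s_*}$ and $\mathcal M^{-1}U_{s_*}$ are both proportional to $\psi_H$, so $\mathcal M\psi_H=c\,\psi_H$ for some $c$. Comparing the asymptotics of $U$ on $\arg z=\pi$ and $\arg z=-\pi$ gives $c=e^{-2\pi is_*}$.

On the other hand, $\mathcal M$ is the product of the monodromies about $r=1$ and $r=0$. The solution $\psi_H$ is an eigenvector of the first, with eigenvalue $e^{2\pi is_*}$. It is therefore also an eigenvector of the second. The exponents at $r=0$ are $3$ and $-1$, so that eigenvalue is $1$, and $c=e^{2\pi is_*}$. Hence $2s_*\in\mathbb Z$, which is impossible because $\operatorname{Im}s_*>0$. ∎

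The same argument applies to the conjugate frequencies. Zeros of $W$ on other sheets can produce further poles of $B$.

## V. DISCUSSION

The two decay rates measured in [4] are the first terms of series whose behaviour we have now described to all orders. These series approximate the signal with exponential accuracy, diverge at a rate fixed by $l$ and $m$ alone, and retain the complete waveform at null infinity.

Null infinity has a special role in the last statement. The long-range phase contributes the factor $s^{-s}$ to the transformed signal there. This factor ties the analytic part of the transform, which produces no tail, to the logarithmic part, which does. That is why the summation (26) needs no information about the background beyond the mass. The divergence comes from a different source, the frequency dependence of the renormalized angular momentum, and all observers see it equally.

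Our results concern a fixed multipole and data of compact support in the exterior. The constants at finite radius are not claimed to be uniform as $r\to\infty$. We have not found the best exponent in Theorem 1, so we do not know whether truncation alone can resolve the fundamental quasinormal mode. The summation in Theorem 3 involves analytic continuation, and we make no claim about its numerical stability.

A natural next problem is to find the best exponent and compare it with high precision hyperboloidal evolutions. Another is the extension to Kerr spacetime, where a renormalized angular momentum is also available but the angular modes couple.
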